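\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\sA{\mathscr A}
\newcommand\sS{\mathscr S}
\newcommand\sE{\mathscr E}
\newcommand\tW{\tilde W}
\newcommand\tS{\tilde{\mathbb S}}
\newcommand\SAdm{{^{\mathbb S}\mathrm{Adm}}}
\newcommand\ld{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}
\title{A tangent space proof of some generalizations of Oort's conjecture}
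\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq5$, and let $\sS_g$ be the supersingular locus in the moduli space of principally polarized abelian varieties of dimension $g$ over $\overline{\F}_p$.
Shimada and Takamatsu proved that the generic automorphism group is $\{\pm1\}$ on certain supersingular Ekedahl--Oort strata, on the intersections of $\sS_g$ with non-supersingular strata of positive Coxeter type and, for $g\geq4$, on the locus in $\sS_g$ of $a$-number at least $2$.
We give a short proof of all three statements by exhibiting tangent vectors to these loci.
It needs no information about their irreducible components, and it applies to every non-supersingular Ekedahl--Oort stratum.
It also shows that, for $g\geq4$, extra automorphisms occur only in codimension at least $2$ in $\sS_g$.
\end{abstract}

\section{Introduction}

Let $p$ be a prime and set $k=\overline{\F}_p$.
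We write $\sA_g$ for the moduli space over $k$ of $g$-dimensional principally polarized abelian varieties with level $N$ structure, where $p\nmid N$, and $(A_x,\ld_x)$ for the polarized abelian variety at $x\in\sA_g(k)$.
The supersingular locus $\sS_g\subseteq\sA_g$ is the closed subset where all Newton slopes of $A_x$ equal $\frac12$.
The isomorphism class of $A_x[p]$ defines the Ekedahl--Oort stratification of $\sA_g$, and it determines the $a$-number $a(A_x)=\dim_k\operatorname{Hom}(\alpha_p,A_x)$.

Oort's conjecture \cite[Problem 4]{EMO01} predicts that $\Aut(A_x,\ld_x)=\{\pm1\}$ on a dense open subset of $\sS_g$ when $g\geq2$.
For odd $p$, the cases $g=2,3,4$ were treated in \cite{Ibukiyama20,KP19,KYY21,Dragutinovic24}.
Karemaker and Yu \cite{KY24} obtained all even $g$ for $p\geq5$ by working on the largest Ekedahl--Oort stratum contained in $\sS_g$.
Viehmann \cite{Viehmann26} proved the conjecture outside the exceptional cases $(g,p)=(2,2),(3,2),(4,2)$, and Karemaker and Yu \cite{KY26} gave another proof for odd $p$.
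Shimada and Takamatsu \cite{ST26a} showed that, for $p\geq5$, the same conclusion holds on many smaller loci in $\sS_g$.
The purpose of this paper is to give a simpler proof of their theorem.

As in \cite{ST26a}, we index the Ekedahl--Oort strata by the subset $\SAdm(\mu)$ of the Iwahori--Weyl group $\tW$ of $\GSp_{2g}$, where $\mu=(1^{(g)},0^{(g)})$ (cf.\ \S\ref{EO}).
Let $\tS=\{s_0,\ldots,s_g\}$ be the set of simple affine reflections and let $\tau$ be the element of length $0$ in $\SAdm(\mu)$, so that $\tau s_i\tau^{-1}=s_{g-i}$.
We write $\supp_\sigma(w)$ for the smallest $\tau$-stable subset of $\tS$ containing the support of $w\tau^{-1}$.
The stratum of $w$ is supersingular, that is, contained in $\sS_g$, exactly when $\supp_\sigma(w)\neq\tS$ \cite[Proposition 5.6]{GHN19}.

\begin{thm}
\label{A}
Let $p\geq5$, and let $Z$ be one of the following loci:
\begin{enumerate}[(i)]
\item the supersingular Ekedahl--Oort stratum of $w\in\SAdm(\mu)$, where $g$ is even and $\supp_\sigma(w)$ is maximal among the proper $\tau$-stable subsets of $\tS$;
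\item the intersection of $\sS_g$ with the Ekedahl--Oort stratum of $w\in\SAdm(\mu)$, where $\supp_\sigma(w)=\tS$;
\item the locus in $\sS_g$ of $a$-number at least $r$, where $1\leq r\leq\lfloor\frac g2\rfloor$.
\end{enumerate}
Then $\Aut(A_x,\ld_x)=\{\pm1\}$ for all $k$-points $x$ of some open dense subscheme of $Z$.
\end{thm}

Parts (i) and (ii) are Theorem \ref{theo EO}, and (iii) is Theorem \ref{theo a}.
The statement of \cite[Theorem A]{ST26a} consists of (i), of (ii) for $w$ of positive Coxeter type, and of (iii) for $r=2$.
Removing the Coxeter hypothesis answers, for the non-supersingular strata, the classification question raised in \cite[\S1]{ST26a}.
The case $r=1$ of (iii) is Oort's conjecture for $p\geq5$.

Let $\sE_g\subseteq\sS_g$ be the closed locus where $\Aut(A_x,\ld_x)\neq\{\pm1\}$.
The same method gives a new proof of \cite[Theorem B]{ST26a}, which is the following.

\begin{thm}
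\label{B}
If $g\geq4$ and $p\geq5$, then $\sE_g$ has codimension at least $2$ in $\sS_g$.
\end{thm}

The proof in \cite{ST26a} passes to affine Deligne--Lusztig varieties and describes the irreducible components of each locus together with their stabilizers.
For (ii) this rests on Deligne--Lusztig reduction and the structure theory of \cite{SSY23}.
For (iii) it rests on the $\mathbb J$-stratification, which sorts the components into $\lfloor\frac g2\rfloor$ orbits.
The argument is completed by a faithfulness result for finite groups of Lie type and by case-by-case computations with root subgroups.
In the sequel \cite{ST26b}, the same authors show that $\sE_g$ has codimension exactly $\lfloor\frac g2\rfloor$ for $p\geq5$, using dimension formulas for Shimura varieties and affine Deligne--Lusztig varieties.
This gives another route to Theorem \ref{B} and to (iii) for $r=2$, but not to the strata of small dimension in (i) and (ii).
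We do not recover this exact codimension, and we do not treat the analogues for $\GL_{2g}$ and $\operatorname{GSO}_{4m}$ in \cite{ST26a}.

Our argument takes place at a single point $x$ of $Z$.
Let $M$ be the covariant Dieudonn\'e module of $A_x$, let $\Lambda$ be its largest superspecial sublattice, and write $\bar e$ for the class of $e\in M$ in $M/VM=\Lie A_x$.
We find $m\in\Lambda$ with $\bar m\neq0$ such that
$$\bar e\,\bar m\in T_xZ\subseteq\Sym^2(\Lie A_x)\qquad\text{for all }e\in\Lambda.$$
If $x$ is general, then every automorphism $u$ fixes these vectors.
Hence $u$ acts on the image of $\Lambda$ by a sign, and for $p\geq5$ this forces $u=\pm1$.
To produce the tangent vectors, we multiply Frobenius by a family of symplectic transformations.
The deformation stays supersingular if the family preserves a superspecial lattice and its image under Frobenius.
It stays in the Ekedahl--Oort stratum if the family preserves a final filtration.
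The main step, Proposition \ref{key}, meets both conditions at once.

Several ingredients come from earlier work.
The lattice $\Lambda$ encodes the minimal isogeny of Li and Oort \cite{Li89,LO98}.
Combining it with the torsion-freeness of a congruence subgroup, as in Lemma \ref{rigidity}, is the strategy of \cite{KY24,Viehmann26}.
Deforming a display by multiplying its Frobenius goes back to Norman \cite{Norman75}, and it was applied to Newton strata by Oort \cite{Oort00}.
The action of automorphisms on first-order deformations is a classical tool, used in \cite{ST26b} to bound dimensions from above.
The shape of $\Lambda$ on a supersingular stratum, which reappears in Proposition \ref{key}, is familiar from Harashita \cite{Harashita10} and Hoeve \cite{Hoeve10}.
No result of \cite{ST26a} or \cite{ST26b} is used in our proofs.

In \S\ref{prelim} we construct the deformations and reduce Theorem \ref{A} to the existence of $m$.
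We treat the Ekedahl--Oort strata in \S\ref{sec EO}.
In \S\ref{sec a} we treat the $a$-number loci and prove Theorem \ref{B}.

\section{Preliminaries and reformulation}
\label{prelim}

From now on $p\geq5$, and all loci carry their reduced structure.
Changing the level gives a finite surjection under which all our loci are pulled back, so we may assume that $N\geq3$.
Let $\sS_w$ be the intersection of $\sS_g$ with the Ekedahl--Oort stratum of $w$, and let $\sS_g^{\geq r}\subseteq\sS_g$ be the closed locus of $a$-number at least $r$.

\subsection{Notation}
\label{notation}

Let $W=W(k)$, with Frobenius $\sigma$, and let $x\in\sS_g(k)$.
The covariant Dieudonn\'e module $M$ of $A_x[p^\infty]$ is free of rank $2g$ over $W$.
It has a perfect alternating pairing with
$$\la Fy,z\ra=\la y,Vz\ra^\sigma,\qquad\text{hence}\qquad\la Fy,Fz\ra=p\la y,z\ra^\sigma.$$
We write $\bar y$ for the class of $y\in M$ in $M/VM$.
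Recall that
$$a(A_x)=\dim_kM/(FM+VM)=\dim_k(FM\cap VM)/pM.$$

A lattice means a $W$-lattice $L\subset M[\frac1p]$.
Its dual $L^\vee$ satisfies $(FL)^\vee=V^{-1}L^\vee$.
Set $\theta=V^{-1}F=p^{-1}F^2$.
This operator preserves volumes, so $\theta L\subseteq L$ implies $\theta L=L$.
Since $A_x$ is supersingular, $\theta$-stable lattices exist, and each of them is spanned by its $\theta$-fixed vectors.
A lattice $\Gamma$ is {\it superspecial} if it is stable under $F$ and $\theta$, or equivalently if $F\Gamma=V\Gamma\subseteq\Gamma$.
The class of superspecial lattices is closed under finite sums and intersections, duals and $F^{\pm1}$.
The largest $\theta$-stable lattice in $M$ is
$$\Lambda=\bigcap_{n\in\Z}\theta^nM.$$
It is superspecial and stable under $\Aut(A_x,\ld_x)$, and $\Lambda\subseteq M\subseteq\Lambda^\vee=\sum_n\theta^nM$.
For any $W$-submodule $L$ of $M$, the definition gives
\begin{equation}
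\label{stable}
\theta L=L\ \text{ and }\ L\subseteq VM\quad\Longrightarrow\quad L\subseteq V\Lambda=F\Lambda.
\end{equation}

The next lemma is a form of \cite[Lemma 6.16]{KY24}.
It is the only place where we need more than $p\neq2$.

\begin{lemm}
\label{rigidity}
If $u\in\Aut(A_x,\ld_x)$ satisfies $u\bar e=\bar e$ for all $e\in\Lambda$, then $u=1$.
\end{lemm}
\begin{proof}
By \eqref{stable}, we have $(u-1)\Lambda\subseteq F\Lambda$, and hence $(u-1)^2\Lambda\subseteq F^2\Lambda=p\Lambda$.
Thus every eigenvalue $\zeta$ of $u$ on $M[\frac1p]$ satisfies $v_p(\zeta-1)\geq\frac12$.
On the other hand, $u$ has finite order, and a root of unity $\zeta\neq1$ satisfies $v_p(\zeta-1)\leq\frac1{p-1}<\frac12$.
So $u$ acts trivially on $M$, and $u=1$.
\end{proof}

\subsection{Ekedahl--Oort strata}
\label{EO}

We express the conventions of \cite[\S2.1 \& \S3.2]{ST26a} in terms of lattices.
Let $\ve_1,\ldots,\ve_{2g}$ be the standard basis of $W^{2g}$, with the symplectic form that pairs $\ve_i$ with $\ve_{2g+1-i}$.
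Extend the indices to $\Z$ by $\ve_{j+2g}=p\ve_j$, and let $L_j$ be the span of the $\ve_l$ with $l>j$.
This is a decreasing chain of lattices with
$$L_0=W^{2g},\qquad L_{j+2g}=pL_j,\qquad L_j^\vee=L_{-j}.$$
Its stabilizer in $\GSp_{2g}(W[\frac1p])$ is the standard Iwahori subgroup $I$.
The group $\tW$ permutes the modules $W\ve_j$, and so acts on $\Z$.
We have $\tau(j)=j+g$, and $s_i$ interchanges $j$ and $j+1$ for all $j\equiv\pm i\pmod{2g}$.
An element $v$ of the affine Weyl group satisfies $s_i\notin\supp(v)$ if and only if $vL_i=L_i$.
Every $w\in\SAdm(\mu)$ has minimal length in its coset $\la s_1,\ldots,s_g\ra w$, which means that
\begin{equation}
\label{minimal}
w^{-1}(1)<w^{-1}(2)<\cdots<w^{-1}(2g).
\end{equation}

By the definition of the indexing, $x$ lies in the stratum of $w$ if and only if there is an identification $M=W^{2g}$, respecting the pairings up to a unit, under which $F=b\sigma$ with $b\in IwI$ (see also \cite[\S2.1]{Muller26}).
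Whenever $x\in\sS_w(k)$ is given, we fix such an identification and call $(L_j)_{j\in\Z}$ {\it the chain}.

\begin{lemm}
\label{chain}
Let $x\in\sS_w(k)$.
\begin{enumerate}[(i)]
\item For every $j\in\Z$, the lattice $(FL_j\cap M)+pM$ belongs to the chain.
In particular, so do $FL_j+pM$ and $V^{-1}L_j\cap M$ for $0\leq j\leq2g$.
\item If $0\leq i\leq\frac g2$ and $L_{g+i}\subseteq VM$, then $s_i\notin\supp_\sigma(w)$ and $L_i\subseteq\Lambda$.
\end{enumerate}
\end{lemm}
\begin{proof}
There is $\iota\in I$ such that $FL_j=\iota wL_j$ for all $j$.
The lattice $(wL_j\cap M)+pM$ is spanned by $pM$ and the $\ve_l$ with $1\leq l\leq2g$ and $w^{-1}(l)>j$.
By \eqref{minimal}, it belongs to the chain, so it is fixed by $\iota$.
This proves the first assertion of (i).
The second follows because $FL_j\subseteq M$ and $V^{-1}L_j=FL_{j-2g}\supseteq pM$ for $0\leq j\leq2g$.

For (ii), let $j\in\{i-g,-i\}$.
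Then $L_j\supseteq M$ and $pL_j\subseteq L_{g+i}\subseteq VM$, so $pM\subseteq FL_j\subseteq M$.
By (i), $FL_j$ belongs to the chain, and comparing volumes gives $FL_j=L_{j+g}$.
Hence $w\tau^{-1}$ fixes $L_i$ and $L_{g-i}$, which shows that $s_i\notin\supp_\sigma(w)$.
Dualizing $FL_{-i}=L_{g-i}$ gives $VL_{i-g}=L_i=FL_{i-g}$.
So $L_i$ is $\theta$-stable, and $L_i\subseteq\Lambda$.
\end{proof}

By (i), the subspaces $L_j/pM$ for $0\leq j\leq2g$ form a {\it final filtration} of $M/pM$, that is, a complete self-dual flag stable under $F$ and $V^{-1}$.
We will use Oort's classification in the following form (see \cite[\S9]{Oort01} and \cite{EG09}).
Over any algebraically closed field of characteristic $p$, the Ekedahl--Oort stratum of a principally polarized abelian variety is determined by the numbers $\dim F(D)$, where $D$ runs through the members of any final filtration.

\subsection{Supersingular deformations}

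By the theorems of Serre--Tate and Grothendieck--Messing, $T_x\sA_g$ is the space of first-order Lagrangian lifts of the Hodge filtration $VM/pM\subset M/pM$.
These lifts are the graphs of the symmetric maps $VM/pM\to M/VM$.
For $e,m\in M$, define an element $\phi_{e,m}$ of the symplectic Lie algebra of $M$ by
$$\phi_{e,m}(z)=\la e,z\ra m+\la m,z\ra e.$$
Sending $\bar e\,\bar m$ to the map $VM/pM\to M/VM$ induced by $\phi_{e,m}$ gives an identification
$$\Sym^2(M/VM)=T_x\sA_g,$$
which is equivariant for $\Aut(A_x,\ld_x)$.
We say that an endomorphism $\phi$ {\it preserves} a lattice $L$ if $\phi L\subseteq L$.

\begin{prop}
\label{arc}
Let $x\in\sS_w(k)$ and $e,m\in M$.
Assume that $\phi=\phi_{e,m}$ preserves $\Gamma$ and $F\Gamma$ for some superspecial lattice $\Gamma$.
Then $\bar e\,\bar m\in T_x\sS_g$, and the following hold.
\begin{enumerate}[(i)]
\item If $\phi$ preserves every $L_j$, then $\bar e\,\bar m\in T_x\sS_w$.
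\item If $\phi\bmod p$ kills an $r$-dimensional subspace of $(FM\cap VM)/pM$, then $\bar e\,\bar m\in T_x\sS_g^{\geq r}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $R=k[[t]]$, and let $\Omega$ be an algebraic closure of $k((t))$.
A subscript $\Omega$ will denote extension of scalars from $W$ to $W(\Omega)$.
We use Zink's equivalence between nilpotent displays and formal $p$-divisible groups over $R$, which is compatible with base change and polarizations (see \cite{Zink02} and \cite[(1.11)--(1.15)]{Oort00}).

Let $(P,Q,F,V^{-1})$ be the base change to $R$ of the display $(M,VM,F,V^{-1})$, so that $P=W(R)\otimes_WM$.
Let $[t]$ be the Teichm\"uller lift of $t$.
The determinants of $1\pm[t]\phi$ are units in $W(R)$, because their images in $R$ are units.
Hence the Cayley transform
$$h=(1+[t]\phi)(1-[t]\phi)^{-1}$$
is a symplectic automorphism of $P$, and $hL_\Omega=L_\Omega$ for every lattice $L$ preserved by $\phi$.
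The quadruple $(P,Q,hF,hV^{-1})$ is a principally polarized display deforming $M$.
Its fiber over $\Omega$ is the Dieudonn\'e module $M_\Omega$ with operators $F'=hF$ and $V'=Vh^{-1}$.

By assumption, $F'\Gamma_\Omega=F\Gamma_\Omega$ and $F'^2\Gamma_\Omega=hF^2\Gamma_\Omega=p\Gamma_\Omega$.
So all slopes of $F'$ equal $\frac12$.
In particular, the display and its dual are nilpotent, since this can be checked over $\Omega\supset R$.
The Serre--Tate theorem and Grothendieck's existence theorem now give a morphism $f\colon\Spec R\to\sA_g$ with this display, sending the closed point to $x$.
As $R$ is reduced, $f$ factors through every locally closed subscheme containing the images of both points of $\Spec R$.
In particular, it factors through $\sS_g$.

In case (i), $h$ fixes every $L_{j,\Omega}$.
These lattices therefore give a final filtration for $(F',V')$, whose members have the same images under $F'$ as under $F$.
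Hence $f$ factors through $\sS_w$.
In case (ii), $h\bmod p$ fixes the given subspace pointwise.
This subspace thus lies in the reductions modulo $p$ of both $F'M_\Omega=hFM_\Omega$ and $V'M_\Omega=VM_\Omega$.
Hence $f$ factors through $\sS_g^{\geq r}$.

It remains to compute the derivative of $f$, for which we work over $k[t]/(t^2)$.
Here $h=1+2[t]\phi$, the operator $F$ kills $[t]P$, and $V^{-1}$ extends to $Q+[t]P$ by zero on $[t]P$ (cf.\ \cite[\S2.2]{Zink02}).
Thus $h^{-1}$ is an isomorphism of deformations from $(P,Q,hF,hV^{-1})$ to $(P,h^{-1}Q,F,V^{-1})$.
The latter is obtained by moving the Hodge filtration by $1-2t\phi$.
So the derivative of $f$ is $-2\bar e\,\bar m$.
\end{proof}

The hypotheses of Proposition \ref{arc} will be checked with the following lemma.

\begin{lemm}
\label{preserve}
Let $x\in\sS_w(k)$ and $e,m\in M$.
\begin{enumerate}[(i)]
\item Let $\Gamma$ be a superspecial lattice with $\Gamma\subseteq\Gamma^\vee$.
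If $e\in\Gamma$ and $m\in F\Gamma$, then $\phi_{e,m}$ preserves $\Gamma$ and $F\Gamma$.
\item If $e\in L_c$ and $m\in L_{2g-c-1}$ for some $0\leq c<2g$, then $\phi_{e,m}$ preserves every $L_j$.
\end{enumerate}
\end{lemm}
\begin{proof}
In (i), $\phi_{e,m}$ maps $\Gamma$ into $Wm+We\subseteq\Gamma$.
Since $\la F\Gamma,F\Gamma\ra\subseteq pW$, it maps $F\Gamma$ into $Wm+pWe\subseteq F\Gamma$.

In (ii), we may assume that $0\leq j\leq2g$.
Let $z\in L_j$.
If $j\geq2g-c$, then $\la e,z\ra\in pW$, and otherwise $m\in L_j$.
In both cases $\la e,z\ra m\in L_j$.
Replacing $c$ by $2g-c-1$ gives $\la m,z\ra e\in L_j$.
\end{proof}

\subsection{Reformulation}

The automorphism scheme of the universal polarized abelian scheme is finite and unramified over $\sA_g$.
The complement of its sections $\pm1$ is therefore closed, and so is $\sE_g$.
Let $Z\subseteq\sS_g$ be a reduced locally closed subscheme.
By generic flatness, the restriction of the automorphism scheme to $Z$ is \'etale over an open dense subscheme $Z^\circ\subseteq Z$.
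For $x\in Z(k)$, consider the condition
\begin{equation}
\label{star}\tag{$*$}
\text{there is $m\in\Lambda\setminus VM$ such that $\bar e\,\bar m\in T_xZ$ for all $e\in\Lambda$.}
\end{equation}

\begin{prop}
\label{criterion}
Let $x\in Z^\circ(k)$.
Then $\Aut(A_x,\ld_x)$ fixes $T_xZ$ pointwise.
If moreover \eqref{star} holds, then $\Aut(A_x,\ld_x)=\{\pm1\}$.
\end{prop}
\begin{proof}
Let $u\in\Aut(A_x,\ld_x)$.
By \'etaleness, $u$ lifts to the first-order deformation given by any vector in $T_xZ$, so it fixes this vector.
Suppose that \eqref{star} holds.
Taking $e=m$, we get $(u\bar m)^2=\bar m^2$ in the symmetric algebra of $M/VM$, which is a domain.
After replacing $u$ by $-u$ if necessary, we have $u\bar m=\bar m$.
Then $(u\bar e)\,\bar m=\bar e\,\bar m$ gives $u\bar e=\bar e$ for all $e\in\Lambda$.
By Lemma \ref{rigidity}, $u=1$.
\end{proof}

\section{Ekedahl--Oort strata meeting the supersingular locus}
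\label{sec EO}

Together with Proposition \ref{criterion}, the next theorem gives Theorem \ref{A} (i) and (ii).

\begin{theo}
\label{theo EO}
Let $w\in\SAdm(\mu)$.
Assume either that $\supp_\sigma(w)=\tS$, or that $g$ is even and $\supp_\sigma(w)$ is maximal among the proper $\tau$-stable subsets of $\tS$.
Then \eqref{star} holds for $Z=\sS_w$ at every $x\in\sS_w(k)$.
\end{theo}

We deduce it from a statement valid for all $w$.

\begin{prop}
\label{key}
Let $w\in\SAdm(\mu)$ and $x\in\sS_w(k)$.
If \eqref{star} fails for $Z=\sS_w$ at $x$, then $\Lambda=L_c$ and $F\Lambda=L_{g+c}$ for some integer $0\leq c<\frac g2$.
\end{prop}
\begin{proof}
Let $c$ be the largest integer such that $\Lambda\subseteq L_c$.
The maximality of $\Lambda$ gives $\Lambda\not\subseteq pM$, so $0\leq c<2g$.
Set
$$L=L_{2g-c}=pL_c^\vee.$$
Then $pM\subseteq L\subseteq M$, and by duality $L$ is the largest member of the chain contained in $p\Lambda^\vee$.

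We first show that $\Lambda\cap L\subseteq VM$.
Consider the superspecial lattice
$$\Gamma=\Lambda+(F^{-1}\Lambda\cap V\Lambda^\vee).$$
Both summands lie in $\Lambda^\vee$, and the second is the intersection of $F^{-1}\Lambda$ with its dual.
Hence $\Gamma\subseteq\Gamma^\vee$.
Moreover, $F\Gamma\supseteq\Lambda\cap p\Lambda^\vee\supseteq\Lambda\cap L$.
So for all $e\in\Lambda$ and $m\in\Lambda\cap L$, both parts of Lemma \ref{preserve} apply, and Proposition \ref{arc} (i) gives $\bar e\,\bar m\in T_x\sS_w$.
Since \eqref{star} fails, every such $m$ lies in $VM$.

Next we show that $\Lambda\cap L$ is $\theta$-stable.
Applying Lemma \ref{chain} (i) twice, we see that
$$F(V^{-1}L\cap M)+pM=\theta(L\cap VM)+pM$$
belongs to the chain.
It is contained in $p\Lambda^\vee$, which is $\theta$-stable and contains $L$.
Hence it is contained in $L$.
As $\Lambda\cap L\subseteq VM$, it follows that $\theta(\Lambda\cap L)\subseteq\Lambda\cap L$.
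By \eqref{stable}, we obtain
\begin{equation}
\label{small}
\Lambda\cap L\subseteq F\Lambda.
\end{equation}

We claim that $L\subseteq F\Lambda$.
Note that $FL\subseteq L$, because $FL+pM$ belongs to the chain and $\dim(FL+pM)/pM\leq\dim L/pM$.
If the claim were false, then, $F$ being topologically nilpotent, there would be $y\in L\setminus F\Lambda$ with $Fy\in F\Lambda$.
This $y$ would lie in $\Lambda\cap L$, contradicting \eqref{small}.

Thus $L=\Lambda\cap L$ is $\theta$-stable.
So is $L_c=pL^\vee$, and therefore $\Lambda=L_c$.
Since $pM\subseteq L\subseteq F\Lambda$, Lemma \ref{chain} (i) shows that $F\Lambda$ belongs to the chain, and comparing volumes gives $F\Lambda=L_{g+c}$.
The inclusion $L\subseteq F\Lambda$ now reads $c\leq\frac g2$.

Finally, suppose that $c=\frac g2$.
Since $L_{c-1}\not\subseteq\Lambda$, Lemma \ref{chain} (ii) provides $m\in L_{g+c-1}=L_{2g-c-1}$ with $m\notin VM$.
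Note that $m\in L_c=\Lambda$.
By Lemma \ref{preserve} (ii), for every $e\in\Lambda$ the map $\phi_{e,m}$ preserves all $L_j$, among them $\Lambda$ and $F\Lambda$.
Proposition \ref{arc} (i), applied with $\Gamma=\Lambda$, then shows that \eqref{star} holds.
This contradiction proves that $c<\frac g2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo EO}]
Suppose that \eqref{star} fails at $x$.
By Proposition \ref{key}, we have $L_{g+c}=V\Lambda\subseteq VM$ for some $c<\frac g2$.
By Lemma \ref{chain} (ii), $\supp_\sigma(w)$ contains no $s_i$ with $c\leq i\leq\frac g2$.
In particular, $\supp_\sigma(w)\neq\tS$.
If $g$ is even, then $\supp_\sigma(w)$ misses the two distinct $\tau$-orbits $\{s_c,s_{g-c}\}$ and $\{s_{g/2}\}$, so it is not maximal either.
\end{proof}

\section{The loci defined by the $a$-number}
\label{sec a}

\subsection{The locus with $a$-number at least $r$}

We now prove Theorem \ref{A} (iii).
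Only the points singled out by Proposition \ref{key} need a further argument.

\begin{theo}
\label{theo a}
Let $1\leq r\leq\lfloor\frac g2\rfloor$ and $Z=\sS_g^{\geq r}$.
Then \eqref{star} holds at every non-superspecial point of $Z(k)$, and the non-superspecial locus is open and dense in $Z$.
Consequently, $\Aut(A_x,\ld_x)=\{\pm1\}$ on an open dense subscheme of $Z$.
\end{theo}
\begin{proof}
Let $x\in Z(k)$ be non-superspecial, so that $\Lambda\neq M$, and let $w$ be such that $x\in\sS_w(k)$.
The $a$-number is constant on $\sS_w$, so $\sS_w\subseteq Z$.
By Proposition \ref{key}, we may therefore assume that $\Lambda=L_c$ and $F\Lambda=L_{g+c}$ with $0<c<\frac g2$.
Then
$$F\Lambda^\vee=p(F\Lambda)^\vee=L_{g-c}\subseteq\Lambda.$$
Choose a $\theta$-fixed vector $z\in\Lambda^\vee\setminus\Lambda$, and set $m=Fz=Vz\in\Lambda$.
The $\theta$-fixed vectors of $M$ lie in $\Lambda$, so $z\notin M$ and $m\notin VM$.
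The lattice $\Gamma=\Lambda+Wz$ is superspecial, and $\Gamma\subseteq\Gamma^\vee$ because $\la z,z\ra=0$.

Let $e\in\Lambda$.
By Lemma \ref{preserve} (i), $\phi_{e,m}$ preserves $\Gamma$ and $F\Gamma$.
The space $F\Lambda/pM$ is a $(g-c)$-dimensional subspace of $(FM\cap VM)/pM$.
Since $\la m,F\Lambda\ra=p\la z,\Lambda\ra^\sigma\subseteq pW$, the map $\phi_{e,m}\bmod p$ has rank at most $1$ on it.
So it kills a subspace of dimension $g-c-1\geq\lfloor\frac g2\rfloor\geq r$.
By Proposition \ref{arc} (ii), we have $\bar e\,\bar m\in T_xZ$.
This proves \eqref{star}.

The superspecial points are finite in number, so for the second assertion it suffices to show that none of them is isolated in $Z$.
Suppose that $M=\Lambda$.
The $\theta$-fixed vectors give an $\F_{p^2}$-structure on $M/VM$, on which $\la y,Fy'\ra\bmod p$ is a skew-Hermitian form.
As $g\geq2$, this form is isotropic.
Thus there is a $\theta$-fixed $m\in M\setminus VM$ with $\la m,Fm\ra\in pW$.
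The lattice $\Gamma=FM+Wm$ is superspecial.
The map $\phi_{m,m}$ sends $\Gamma$ into $Wm$ and $F\Gamma=pM+WFm$ into $pWm$, so it preserves both.
It has rank $1$ modulo $p$, and $a(A_x)-1=g-1\geq r$.
By Proposition \ref{arc} (ii), we have $0\neq\bar m^2\in T_xZ$.
Since $Z$ is reduced, $x$ is not isolated.

The last assertion follows from Proposition \ref{criterion}.
\end{proof}

\subsection{The locus with $a$-number $1$}

For Theorem \ref{B} we use two classical facts.
First, $\sS_g$ is equidimensional, and its $a=1$ locus is open and dense \cite[Theorem 4.9]{LO98}.
Second, $\sS_g$ is smooth at every point with $a=1$: at such a point the closed Newton strata are linear subspaces of the polarized deformation space in suitable coordinates \cite[\S3]{Oort00}.

If $a(A_x)=1$, then $F$ acts nilpotently on $M/VM$ with a one-dimensional cokernel.
Hence, for $g\geq2$, the subspace
$$H=F^{g-2}(M/VM)$$
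has dimension $2$, and the line $FH$ is the kernel of $F$ on $M/VM$.
This line contains the image of $\Lambda$, because $F\Lambda\subseteq VM$.

\begin{lemm}
\label{plane}
Let $g\geq4$, and let $x\in\sS_g(k)$ satisfy $a(A_x)=1$.
Then $\Sym^2H\subseteq T_x\sS_g$.
\end{lemm}
\begin{proof}
We recall the proof of the known inclusion $F^{g-1}\Lambda^\vee\subseteq\Lambda$ (cf.\ \cite{Li89} and \cite[\S3]{Viehmann26}).
Set $M_n=M+\theta M+\cdots+\theta^nM$.
No proper $\theta$-stable subspace of the $g$-dimensional space $\Lambda^\vee/V\Lambda^\vee$ contains the image of $M$.
So the images of the $M_n$ are nonzero and increase strictly until they fill this space.
Hence $\Lambda^\vee=M_{g-1}+V\Lambda^\vee$.
As $M_{g-1}$ is $V$-stable and $V^2\Lambda^\vee=p\Lambda^\vee$, Nakayama's lemma gives $\Lambda^\vee=M_{g-1}$.
Thus the $\theta$-stable lattice $F^{g-1}\Lambda^\vee=V^{g-1}M_{g-1}$ lies in $M$, and hence in $\Lambda$.

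Now set $\Gamma=F^{g-2}\Lambda^\vee$.
Then $F\Gamma\subseteq\Lambda$, and $\Gamma\subseteq p\Lambda^\vee$ since $g\geq4$.
Therefore $\la\Gamma,F\Gamma\ra\subseteq pW$, and $\la\Gamma,\Gamma\ra\subseteq W$ because $p\Gamma\subseteq F\Gamma$.
For $e,m\in F^{g-2}M\subseteq\Gamma$, it follows that $\phi_{e,m}$ maps $\Gamma$ into $\Gamma$ and $F\Gamma$ into $p\Gamma\subseteq F\Gamma$.
Proposition \ref{arc} gives $\bar e\,\bar m\in T_x\sS_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that an irreducible component $Y$ of $\sE_g$ has codimension at most $1$ in $\sS_g$.
If $Y$ were contained in the nowhere dense closed subset $\sS_g^{\geq2}$, then it would be an irreducible component of that subset, contradicting Theorem \ref{theo a} for $r=2$.
So we can choose $x\in Y^\circ(k)$ with $a(A_x)=1$, and $u\in\Aut(A_x,\ld_x)$ with $u\neq\pm1$.

By Proposition \ref{criterion}, $u$ fixes $T_xY$ pointwise.
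Since $\sS_g$ is smooth at $x$, this subspace has codimension at most $1$ in $T_x\sS_g$.
By Lemma \ref{plane}, $u-1$ therefore has rank at most $1$ on $\Sym^2H$.
Let $\gamma\in k^\times$ be the scalar by which $u$ acts on $H/FH$.
As $u$ commutes with $F$, it acts on $FH$ by $\gamma^p$.
Thus $u-1$ is triangular on $\Sym^2H$, with diagonal entries
$$\gamma^2-1,\qquad\gamma^{p+1}-1,\qquad(\gamma^2-1)^p.$$
At most one of these is nonzero, so $\gamma=\pm1$.
Then $u$ or $-u$ is the identity on $FH$, and hence on the image of $\Lambda$.
By Lemma \ref{rigidity}, $u=\pm1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dragutinovic24}
D.~Dragutinovi\'c, \emph{Oort's conjecture and automorphisms of supersingular curves of genus four}, arXiv:2405.01282 (2024).

\bibitem{EMO01}
S.~J. Edixhoven, B.~J.~J. Moonen, and F.~Oort, \emph{Open problems in algebraic geometry}, Bull. Sci. Math. \textbf{125} (2001), 1--22.

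\bibitem{EG09}
T.~Ekedahl and G.~van der Geer, \emph{Cycle classes of the E-O stratification on the moduli of abelian varieties}, Algebra, Arithmetic, and Geometry, Vol.~I, Progr. Math., vol. 269, Birkh\"auser, 2009, pp.~567--636.

\bibitem{GHN19}
U.~G\"ortz, X.~He, and S.~Nie, \emph{Fully Hodge--Newton decomposable Shimura varieties}, Peking Math. J. \textbf{2} (2019), 99--154.

\bibitem{Harashita10}
S.~Harashita, \emph{Ekedahl--Oort strata contained in the supersingular locus and Deligne--Lusztig varieties}, J. Algebraic Geom. \textbf{19} (2010), 419--438.

\bibitem{Hoeve10}
M.~Hoeve, \emph{Ekedahl--Oort strata in the supersingular locus}, J. Lond. Math. Soc. (2) \textbf{81} (2010), 129--141.

\bibitem{Ibukiyama20}
T.~Ibukiyama, \emph{Principal polarizations of supersingular abelian surfaces}, J. Math. Soc. Japan \textbf{72} (2020), 1161--1180.

\bibitem{KP19}
V.~Karemaker and R.~Pries, \emph{Fully maximal and fully minimal abelian varieties}, J. Pure Appl. Algebra \textbf{223} (2019), 3031--3056.

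\bibitem{KYY21}
V.~Karemaker, F.~Yobuko, and C.-F. Yu, \emph{Mass formula and Oort's conjecture for supersingular abelian threefolds}, Adv. Math. \textbf{386} (2021), Paper No. 107812.

\bibitem{KY24}
V.~Karemaker and C.-F. Yu, \emph{Supersingular Ekedahl--Oort strata and Oort's conjecture}, arXiv:2406.19748 (2024).

\bibitem{KY26}
V.~Karemaker and C.-F. Yu, \emph{Oort's conjecture on supersingular abelian varieties in odd characteristic}, arXiv:2608.16405 (2026).

\bibitem{Li89}
K.-Z. Li, \emph{Classification of supersingular abelian varieties}, Math. Ann. \textbf{283} (1989), 333--351.

\bibitem{LO98}
K.-Z. Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math., vol. 1680, Springer, 1998.

\bibitem{Muller26}
J.~Muller, \emph{Ekedahl--Oort strata meeting the supersingular locus}, arXiv:2609.15024 (2026).

\bibitem{Norman75}
P.~Norman, \emph{An algorithm for computing local moduli of abelian varieties}, Ann. of Math. (2) \textbf{101} (1975), 499--509.

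\bibitem{Oort00}
F.~Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. (2) \textbf{152} (2000), 183--206.

\bibitem{Oort01}
F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, Moduli of Abelian Varieties, Progr. Math., vol. 195, Birkh\"auser, 2001, pp.~345--416.

\bibitem{SSY23}
F.~Schremmer, R.~Shimada, and Q.~Yu, \emph{Affine Deligne--Lusztig varieties of positive Coxeter type}, arXiv:2312.02630 (2023).

\bibitem{ST26a}
R.~Shimada and T.~Takamatsu, \emph{Some generalizations of Oort's conjecture}, arXiv:2609.03188 (2026).

\bibitem{ST26b}
R.~Shimada and T.~Takamatsu, \emph{Beyond Oort's conjecture I: Dimension of moduli of abelian varieties with extra automorphisms}, arXiv:2612.24293 (2026).

\bibitem{Viehmann26}
E.~Viehmann, \emph{Oort's conjecture on automorphisms of generic supersingular abelian varieties}, arXiv:2603.06033 (2026).

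\bibitem{Zink02}
T.~Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque \textbf{278} (2002), 127--248.

\end{thebibliography}

\end{document}
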